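\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Finite-dimensional tilting supermodules for $GL(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give necessary and sufficient criteria for an indecomposable tilting $GL(m|n)$-supermodule in odd characteristic $p$ to be finite-dimensional. This happens exactly when the even tilting module of the same highest weight remains tilting after it is tensored with the exterior algebra of $(K^m)^*\otimes K^n$. It follows that all indecomposable tilting supermodules are finite-dimensional if and only if $\min(m,n)=1$ or $p\geq m+n-1$. We also obtain explicit conditions on the highest weight, which decide every case when $m+n<3p$.
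\end{abstract}
\maketitle

\section*{Introduction}

An indecomposable tilting module over a reductive group is finite-dimensional, because a dominant weight has only finitely many dominant predecessors. The rational supermodules over $G=GL(m|n)$ also form a highest weight category \cite{zub1}, but there every dominant weight has infinitely many predecessors. Marko and Zubkov \cite{mz} constructed indecomposable tilting supermodules $T(\lambda)$ in this setting. Their construction does not show whether $T(\lambda)$ is finite-dimensional, and this problem was raised by Zubkov in \cite{zub2}.

The answer is positive in characteristic zero and for $GL(1|1)$; see the introduction of \cite{zub2}. In characteristic $p$ it is also positive when the induced supermodule $H^0(\lambda)$ is irreducible, a case described by Marko \cite{marko}. Zubkov \cite{zub2} proved criteria for good and Weyl filtrations, and found a series of finite-dimensional $T(\lambda)$ by tensoring Steinberg supermodules with Frobenius twists. Recently Shibata \cite{shib} proved that typical blocks of $G$ are equivalent to blocks of $G_{ev}$, which accounts for all typical $\lambda$. We know of no earlier necessary condition, and of no earlier infinite-dimensional example.

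In this article we give a criterion that is valid for all $m,n,\lambda$ and all odd $p$. Put $X=(K^m)^*\otimes K^n$ and write $\lambda=(\lambda_+|\lambda_-)$. Theorem \ref{main} states that
\[
\dim T(\lambda)<\infty\iff T_{ev}(\lambda)\otimes\Lambda(X)\text{ is tilting}
\iff\omega(\lambda_+)+\omega(\lambda_-)<1 .
\]
Here $\omega(\mu)\in[0,1)$ is an invariant of a dominant weight $\mu$ of an ordinary general linear group, which we call its slope. As a consequence, all $T(\lambda)$ are finite-dimensional if and only if $\min(m,n)=1$ or $p\geq m+n-1$. In every other case $T(0)$ is infinite-dimensional.

We then compute the first $p$-adic digit of the slope and estimate the rest. Let $a(\mu)$ be the largest number of the integers $\mu_i-i$ that lie among $p$ consecutive integers. Then $T(\lambda)$ is finite-dimensional if $a(\lambda_+)+a(\lambda_-)\leq p$, and infinite-dimensional if $a(\lambda_+)+a(\lambda_-)\geq p+2$. The first case includes all typical weights. When the sum is $p+1$, we prove that $T(\lambda)$ is finite-dimensional if $m+n<3p$, and give an infinite-dimensional example with $m+n=3p$. We do not obtain a closed formula for $\omega$. Thus for some weights with sum $p+1$ the criterion remains a condition on a finite-dimensional $G_{ev}$-module.

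The main difficulty is the necessity of the criterion. We prove it by comparing the growth of Weyl filtration dimensions in the complexes that compute the cohomology of the odd unipotent radical. We use minimal tilting complexes as in Gruber \cite{gruber}, and an argument of Mazorchuk and Ovsienko \cite{mo}. The number $a(\mu)$ is familiar from Shi's description of cells in affine type $A$ \cite{shi}. The inequality $a(\mu)\leq a$ is also an admissibility condition of the kind studied in \cite{fjmm}.

The first two sections contain notation and auxiliary results. The third section treats the even group $G_{ev}$, and the criterion is proved in the fourth. In the fifth section we estimate slopes. The last section contains the explicit consequences and the example.

\section{Supermodules}

Let $K$ be an algebraically closed field of characteristic $p>2$, and let $m,n\geq1$. Let $W=W_0\oplus W_1$ be the standard supermodule over $G=GL(m|n)$, and identify $G_{ev}$ with $GL(W_0)\times GL(W_1)$. Modules and supermodules are finite-dimensional unless stated otherwise; $T(\lambda)$ is a possible exception. Each supermodule is the direct sum of two parts, according to whether the parity of a vector of weight $\mu$ is that of $\mu_{m+1}+\dots+\mu_{m+n}$. We work with the part where it is, and omit parity shifts.

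The induced and Weyl supermodules are $H^0(\lambda)$ and $V(\lambda)$. Over an even group, the induced, Weyl and indecomposable tilting modules are $\nabla(\lambda)$, $\Delta(\lambda)$ and $T_{ev}(\lambda)$. The contravariant duality is denoted by $M\mapsto M^{<t>}$. The supermodule $T(\lambda)$ is the unique indecomposable tilting supermodule of highest weight $\lambda$. In particular, it is a summand of every finite-dimensional tilting supermodule of highest weight $\lambda$ (see Theorems 4.17 and 4.19 of \cite{mz}).

The \emph{degree} of a weight $\mu$ is $\mu_1+\dots+\mu_m$. Every $G_{ev}$-module is the direct sum of its homogeneous components, and the nonzero component of largest degree is its \emph{top component}. As in \cite{zub2}, let $P=U\rtimes G_{ev}$ and $P^{opp}=U^{opp}\rtimes G_{ev}$ be the lower and upper block triangular subsupergroups. As a $G_{ev}$-module, $\mathfrak u=Lie(U)$ is
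\[
X=W_0^*\otimes W_1 ,
\]
which has degree $-1$, and $Lie(U^{opp})\simeq X^*$. The symbols $\Lambda^jX$ and $S^jX$ denote ordinary exterior and symmetric powers. For a $G_{ev}$-module $M$ put
\[
\cV(M)=Dist(G)\otimes_{Dist(P^{opp})}M,\qquad \cH(M)=\ind_P^GM .
\]
We recall some facts from \S 8 of \cite{zub2}. Both functors are exact, $\cV(\Delta(\lambda))=V(\lambda)$ and $\cH(\nabla(\lambda))=H^0(\lambda)$. As $G_{ev}$-modules, $\cV(M)$ and $\cH(M)$ are isomorphic to $M\otimes\Lambda(X)$. We have $\Hom_G(\cV(M),Y)=\Hom_{G_{ev}}(M,Y^{U^{opp}})$. The supermodule $\cH(M)$ is free over $Dist(U^{opp})=\Lambda(X^*)$, and $\cH(M)^{U^{opp}}=M$. If $Y$ has a good filtration, then so does the $G_{ev}$-module $Y^{U^{opp}}$.

\begin{lemma}\label{tensor}
Let $L$ be a $G$-supermodule with homogeneous components $L_0,L_1,\ldots$, listed in decreasing degree. Then $\cH(M)\otimes L$ has a filtration with factors $\cH(M\otimes L_j)$. Also $\cV(M)\otimes L$ has a filtration with factors $\cV(M\otimes L_j)$, in which $\cV(M\otimes L_0)$ is a subsupermodule.
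\end{lemma}
\begin{proof}
Use the tensor identities and filter $L|_P$ and $L|_{P^{opp}}$ by degree.
\end{proof}

Over an even group, good filtrations are preserved by tensor products and by restriction to Levi subgroups, and so are Weyl filtrations (II.4.21 and II.4.24 of \cite{jan}). If $\nu$ is a partition, then $T_{ev}(\nu)$ is a summand of the tensor product of the exterior powers of the natural module indexed by the column lengths of $\nu$ (see \cite{don}).

\begin{lemma}\label{tops}
For every indecomposable tilting $G_{ev}$-module $Q$ there is a $G$-supermodule $L$ such that $L|_{G_{ev}}$ has a Weyl filtration and $Q$ is a summand of the top component of $L$.
\end{lemma}
\begin{proof}
The duals of the super powers $\Lambda^j(W^*)$ for $j\leq m$, and $S^j(W)$ for $j\leq n$, restrict to
\[
\bigoplus_i\Lambda^{j-i}W_0\otimes S^i(W_1^*)^*\quad\text{and}\quad\bigoplus_iS^i(W_0)^*\otimes\Lambda^{j-i}W_1^* .
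\]
These have Weyl filtrations, and their top components are $\Lambda^jW_0$ and $\Lambda^jW_1^*$. The characters $\det(W_0)^{-p}$ and $\det(W_1)^p$ extend to $G$, being even Frobenius twists. A suitable tensor product of these supermodules is the required $L$.
\end{proof}

\section{Weyl filtration dimension}

In this section the group is a product of general linear groups. Its bounded derived category is equivalent to the bounded homotopy category of tilting modules. Every object $Z$ is represented by a unique \emph{minimal complex} $A^\bullet$ of tilting modules, that is, one whose differentials lie in the radical (see \cite{gruber}). The Weyl filtration dimension of $Z$ is
\[
w(Z)=\max\{i\mid A^{-i}\neq0\}=\max\{i\mid \Hom(Z,\nabla(\mu)[i])\neq0\text{ for some }\mu\},
\]
with $w(0)=-\infty$. Thus $w(Z[1])=w(Z)+1$, and a module $Z$ has a Weyl filtration if and only if $w(Z)\leq0$. For a nonzero tilting module $N$ put
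\[
w_N(Z)=w(N\otimes Z).
\]
We say that $Z$ is \emph{built from} $Z_1,\ldots,Z_r$ if it is an iterated extension of these objects in the derived category.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $Z$ is a summand of an object built from $Z_1,\ldots,Z_r$, then $w_N(Z)\leq\max w_N(Z_i)$. In particular, $w_N(Z^\bullet)\leq\max(w_N(Z^i)-i)$ for a bounded complex $Z^\bullet$.
\item $w_N(Z\otimes Z')\leq w_N(Z)+w_N(Z')$ and $w_N(Z)\leq w(Z)$.
\item If $N'$ is a summand of $N\otimes Q$ with $Q$ tilting, then $w_{N'}\leq w_N$. In particular, $w_{N^*}=w_N$.
\item $w(Z\boxtimes Z')=w(Z)+w(Z')$ for an external tensor product.
\end{enumerate}
\end{lemma}
\begin{proof}
The second description of $w$ gives (1) and, by the K\"unneth formula, (4). Tensoring minimal complexes gives $w(Z\otimes Z')\leq w(Z)+w(Z')$. This implies (2) and (3), since $N$ is a summand of $N\otimes N^*\otimes N$.
\end{proof}

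\begin{lemma}\label{power}
For every nonzero module $Z$ and $r\geq1$ we have $w_N(Z^{\otimes r})=r\,w_N(Z)$.
\end{lemma}
\begin{proof}
Assume first that $N=K$. Let $d=w(Z)$, and let $A$ be the minimal complex of $Z$. Following \cite{mo}, choose an isomorphism $A^{-d}\to(A^{-d})^{<t>}$. It is a chain map $A\to A^{<t>}[2d]$. It is not null-homotopic, because it does not lie in the radical. Hence $\Ext^{2d}(Z,Z^{<t>})\neq0$.

The module $Z^\sigma=(Z^{<t>})^*$ is the twist of $Z$ by $\sigma:g\mapsto(g^t)^{-1}$, and such twisting preserves $w$ and tensor products. We have shown that $\Ext^{2d}(Y,K)\neq0$ for $Y=Z\otimes Z^\sigma$, so $w(Y)=2d$. Since $Y^\sigma\simeq Y$, iteration gives $w(Y^{\otimes r})=2rd$ whenever $r$ is a power of $2$. As $w(Y^{\otimes r})\leq2w(Z^{\otimes r})\leq2rd$, the claim holds for these $r$. For any $r\leq2^j$ it follows from $2^jd\leq w(Z^{\otimes r})+(2^j-r)d$.

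For general $N$ we obtain $r\,w_N(Z)=w(N^{\otimes r}\otimes Z^{\otimes r})\leq w_N(Z^{\otimes r})\leq r\,w_N(Z)$.
\end{proof}

\begin{lemma}\label{koszul}
Let $Y$ be a module.
\begin{enumerate}
\item If $w_N(\Lambda^jY)+j-1\leq\theta j$ for all $j\geq1$, then $w_N(S^sY)\leq\theta s$ for all $s\geq0$.
\item If $w_N(S^sY)\leq s-1$ for all $s\geq1$, then $N\otimes\Lambda(Y)$ has a Weyl filtration.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\geq1$ the Koszul complex $0\to\Lambda^sY\to\Lambda^{s-1}Y\otimes Y\to\dots\to S^sY\to0$ is exact. By Lemma \ref{basic},
\begin{align*}
w_N(S^sY)&\leq\max_{1\leq j\leq s}\big(w_N(\Lambda^jY)+w_N(S^{s-j}Y)+j-1\big),\\
w_N(\Lambda^sY)&\leq\max_{1\leq i\leq s}\big(w_N(\Lambda^{s-i}Y)+w_N(S^iY)-i+1\big).
\end{align*}
Both statements follow by induction on $s$.
\end{proof}

Let $E$ be the natural $GL_m$-module. The \emph{slope} of a nonzero tilting $GL_m$-module $N$ is
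\[
\omega(N)=\sup_F\frac{w_N(F)}{d},
\]
where $F$ runs over the nonzero polynomial modules that are homogeneous of some degree $d\geq1$. We put $\omega(\mu)=\omega(T_{ev}(\mu))$. Twisting by $\sigma$ takes $E$ to $E^*$ and $N$ to $N^*$. By Lemma \ref{basic}(3), the slope is therefore unchanged if we use modules that are polynomial in $E^*$.

Schur algebras have finite global dimension, and $S^d(E^{\oplus m})$ is an injective cogenerator for the polynomial modules of degree $d$. So every such module has a finite right resolution by summands of sums of copies of $S^d(E^{\oplus m})$.

\begin{lemma}\label{upper}
Let $r\geq1$ and $\theta\geq0$. If $w_N((\Lambda^jE)^{[r]})+j-1\leq\theta p^rj$ for $1\leq j\leq m$, then $\omega(N)\leq\theta$.
\end{lemma}
\begin{proof}
Lemma \ref{koszul} gives $w_N(S^s(E^{[r]}))\leq\theta p^rs$. The algebra $S(E)$ is free over $S(E^{[r]})$, and its quotient $\overline S$ by the ideal generated by $E^{[r]}$ is finite-dimensional. Filtering by the powers of this ideal, we see that $S^dE$ has a filtration with factors $\overline S_{d-p^rs}\otimes S^s(E^{[r]})$. Hence $w_N(S^dE)\leq\theta d+c$ with $c=w(\overline S)$.

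Now $S^d(E^{\oplus m})$ is a sum of tensor products of $m$ symmetric powers. So $w_N(F)\leq\theta d+mc$ for every polynomial module $F$ of degree $d$. Apply this to large tensor powers of $F$ and use Lemma \ref{power}.
\end{proof}

\section{The exterior algebra of $X$}

Let $N=N_+\boxtimes N_-$ be a nonzero tilting $G_{ev}$-module, and put $q=mn$. A $G_{ev}$-module has \emph{bidegree} $(d,d)$ if it is polynomial of degree $d$ both in $W_0^*$ and in $W_1$.

\begin{lemma}\label{segre}
There is a constant $c\geq0$ such that every module $F$ of bidegree $(d,d)$ satisfies
\[
w_N(F)\leq c+\max\Big\{\sum_{j=1}^qw_N(S^{s_j}X)\ \Big|\ s_j\geq0,\ d-c\leq\sum_js_j\leq d\Big\}.
\]
\end{lemma}
\begin{proof}
Resolving $F$ by injectives over a tensor product of two Schur algebras, we may assume that $F=R_d=S^d((W_0^*)^{\oplus m})\otimes S^d(W_1^{\oplus n})$. The graded algebra $R=\bigoplus R_d$ is a $G_{ev}$-equivariant quotient of the polynomial algebra $A=S(X^{\oplus q})$. Resolve $R$ by modules $A\otimes Y$, where $Y$ is a finite-dimensional nonnegatively graded $G_{ev}$-module.

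By the syzygy theorem, some kernel in this resolution is free over $A$. Filtering it by the degrees of its generators, we see that it too is built from modules $A\otimes Y$. Thus $R_d$ is built from objects $A_{d-e}\otimes Y[i]$, where $e\geq0$ and the triples $(e,Y,i)$ come from a finite list independent of $d$. Finally, $A_{d-e}$ is a sum of tensor products of $q$ symmetric powers of $X$. Apply Lemma \ref{basic}.
\end{proof}

\begin{proposition}\label{even}
The following conditions are equivalent.
\begin{enumerate}
\item $N\otimes\Lambda(X)$ is tilting.
\item $w_N(S^sX)-s\to-\infty$ as $s\to\infty$.
\item $\omega(N_+)+\omega(N_-)<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), and put $\theta=1-1/q$. Since $j-1\leq\theta j$ for $j\leq q$, Lemma \ref{koszul}(1) gives $w_N(S^sX)\leq\theta s$. By Lemma \ref{segre}, $w_N(F)\leq c+\theta d$ in bidegree $(d,d)$. By Lemma \ref{power}, the constant $c$ may be omitted. Let $F_+$ and $F_-$ be polynomial in $W_0^*$ and $W_1$, of degrees $d_+$ and $d_-$. Taking $F=F_+^{\otimes d_-}\boxtimes F_-^{\otimes d_+}$, we obtain
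\[
d_-w_{N_+}(F_+)+d_+w_{N_-}(F_-)\leq\theta d_+d_- .
\]
Hence $\omega(N_+)+\omega(N_-)\leq\theta<1$, which is (3).

The composition factors of $S^sX$ are external products of bidegree $(s,s)$. So $w_N(S^sX)\leq(\omega(N_+)+\omega(N_-))s$, and (3) implies (2).

Assume (2). The numbers $w_N(S^sX)-s$ are bounded above, and in Lemma \ref{segre} some $s_j$ is at least $(d-c)/q$. Therefore $w_N(F)<d$ for all $F$ of bidegree $(d,d)$, once $d$ is large. Take $F=(S^sX)^{\otimes r}$ with $s\geq1$ and $r$ large. Lemma \ref{power} gives $w_N(S^sX)<s$. By Lemma \ref{koszul}(2), $N\otimes\Lambda(X)$ has a Weyl filtration. It is isomorphic to its contravariant dual, so it is tilting.
\end{proof}

\section{Finite-dimensional tilting supermodules}

Let $T$ be a finite-dimensional indecomposable tilting $G$-supermodule whose top component has degree $\delta$. For $e\geq0$, let $T_e$, $M_e$ and $M'_e$ be the components of degree $\delta-e$ of $T$, $T/\mathfrak uT$ and $T^{U^{opp}}$. Let $T^e$ be the subsupermodule generated by $T_0,\ldots,T_{e-1}$.

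A Weyl filtration of $T$ can be arranged so that the degrees of the highest weights weakly decrease. Grouping the factors of equal degree, we see that $M_e$ has a Weyl filtration and
\[
T^{e+1}/T^e\simeq\cV(M_e).
\]
Dually, $M'_e$ has a good filtration and $T$ has a filtration with factors $\cH(M'_e)$. In particular, $N=T_0=M_0=M'_0$ is a tilting $G_{ev}$-module.

Let $\cI$ be the class of summands of the modules $N\otimes Q$ with $Q$ tilting. Let $\cD$ be the class of objects in the derived category of $G_{ev}$ whose minimal complexes have all terms in $\cI$. It is closed under shifts, cones and tensor products with arbitrary modules.

\begin{lemma}\label{ideal}
All $M_e$ and $M'_e$ belong to $\cD$.
\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=0$ being clear. Let $e\geq1$. The kernel of $T_e\to M_e$ is filtered by the modules $M_{e-j}\otimes\Lambda^jX$ with $j\geq1$. The cokernel of $M'_e\to T_e$ is filtered by the modules $M'_{e-j}\otimes\Lambda^jX$ with $j\geq1$. So the cone of the composite $\varphi:M'_e\to M_e$ lies in $\cD$, and it suffices to prove that $M_e\in\cD$.

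Suppose not. Let $A$ and $B$ be the minimal complexes of $M'_e$ and $M_e$. Then $A^i=0$ for $i>0$ and $B^i=0$ for $i<0$, so $\varphi$ is represented by a single map $A^0\to B^0$. Pass to the quotient of the category of tilting modules by the morphisms that factor through $\cI$. This is a Krull--Schmidt category in which $A$ and $B$ are still minimal and $B\neq0$. There $\varphi$ is a homotopy equivalence, hence an isomorphism of complexes. Consequently there are an indecomposable tilting module $Q\notin\cI$ and maps $Q\to A^0$ and $B^0\to Q$ whose composite with $A^0\to B^0$ is an automorphism of $Q$. They give maps $\iota:Q\to M'_e$ and $\pi:M_e\to Q$ such that $\pi\varphi\iota$ is invertible.

The map $\iota\pi:M_e\to T^{U^{opp}}$ induces a homomorphism $T^{e+1}/T^e\to T$. It extends to $T/T^e$, because $T/T^{e+1}$ has a Weyl filtration and $T$ has a good filtration. The resulting endomorphism of $T$ annihilates $T_0$, so it is not invertible. It acts on $M_e$ as $\varphi\iota\pi$, so it is not nilpotent. This contradicts Fitting's lemma.
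\end{proof}

Let $e_\alpha$ and $\xi_\alpha$ be dual bases of $Lie(U^{opp})$ and $X$. For a $G$-supermodule $Y$ consider the complex of $G_{ev}$-modules
\[
C(Y)=Y\otimes S^\bullet X,\qquad\partial=\sum_\alpha e_\alpha\otimes\xi_\alpha .
\]
The functor $C$ is exact, and $\partial$ preserves the degrees of weights. If $Y$ is free over $\Lambda(X^*)$, then $C(Y)$ is a sum of Koszul complexes, and its only cohomology is the finite-dimensional module $Y^{U^{opp}}$.

For a homogeneous $G_{ev}$-module $M$ of degree $d$, let $C_s(M)$ be the component of degree $d-s$ of $C(\cV(M))$. Its term in position $i$ is
\[
C_s(M)^i=M\otimes\Lambda^{s-i}X\otimes S^iX,\qquad0\leq i\leq s.
\]

\begin{proposition}\label{growth}
We have $w_N(S^sX)-s\to-\infty$ as $s\to\infty$.
\end{proposition}
\begin{proof}
Put $v(s)=w_N(S^sX)-s$ and $f(s)=\max_{0\leq i\leq s}v(i)$. Let $\cW$ be the class of homogeneous modules in $\cD$ that have a Weyl filtration. For $M\in\cW$ put
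\[
g(M)=\limsup_{s\to\infty}\big(w(C_s(M))-f(s)\big),\qquad\gamma=\sup_{M\in\cW}g(M).
\]
We first show that $\gamma=-\infty$.

The minimal complex of $M\in\cW$ is a finite right resolution by modules in $\cI$ of the same degree as $M$. Hence $w(M\otimes Z)\leq w_N(Z)$ for all $Z$. Applying Lemma \ref{basic} to the terms of $C_s(M)$, we get $w(C_s(M))\leq f(s)+w(\Lambda(X))$. So $\gamma<+\infty$. By the exactness of $C_s$, the same resolution shows that $\gamma$ is the supremum of $g$ over the indecomposable modules in $\cI$.

Let $N'\in\cI$ be indecomposable. By Lemma \ref{tops}, $N'$ is a summand of $N\otimes L_0$, where $L_0$ is the top component of a $G$-supermodule $L$ having a Weyl filtration over $G_{ev}$. Let $L_j$ be the component of $L$ lying $j$ degrees below $L_0$. By Lemma \ref{tensor}, $T\otimes L$ is free over $\Lambda(X^*)$. It contains $\cV(N\otimes L_0)$, and the quotient is filtered by the finitely many nonzero supermodules $\cV(M_i\otimes L_j)$ with $i+j\geq1$. All $M_i\otimes L_j$ belong to $\cW$ by Lemma \ref{ideal}.

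The components of $C(T\otimes L)$ of sufficiently low degree are acyclic. Therefore, for large $s$, the complex $C_s(N\otimes L_0)$ is built from the complexes
\[
C_{s-i-j}(M_i\otimes L_j)[-1],\qquad i+j\geq1 .
\]
Since $f(s)\geq f(s-i-j)$, it follows that $g(N')\leq g(N\otimes L_0)\leq\gamma-1$. Thus $\gamma\leq\gamma-1$, and $\gamma=-\infty$.

Now take $M=N^*\otimes N\in\cW$. Evaluation $M\to K$ extends to a homomorphism from $\cV(M)$ to the trivial $G$-supermodule, and so gives a chain map $C_s(M)\to S^sX[-s]$. The inclusion of the last term is a chain map $M\otimes S^sX[-s]\to C_s(M)$. Together with coevaluation, these give chain maps
\[
N\otimes S^sX[-s]\longrightarrow N\otimes N^*\otimes N\otimes S^sX[-s]\longrightarrow N\otimes C_s(M)\longrightarrow N\otimes S^sX[-s]
\]
whose composite is the identity. Hence $v(s)\leq w_N(C_s(M))\leq w(C_s(M))$. As $g(M)=-\infty$, we obtain $v(s)-f(s)\to-\infty$. In particular, $v(s)<f(s)$ for large $s$. So $f$ is eventually constant, and $v(s)\to-\infty$.
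\end{proof}

\begin{theorem}\label{main}
For a dominant weight $\lambda=(\lambda_+|\lambda_-)$ the following conditions are equivalent.
\begin{enumerate}
\item $T(\lambda)$ is finite-dimensional.
\item The $G_{ev}$-module $T_{ev}(\lambda)\otimes\Lambda(X)$ is tilting.
\item $\omega(\lambda_+)+\omega(\lambda_-)<1$.
\end{enumerate}
If they hold, then $T(\lambda)$ is a summand of $\cV(K)\otimes\cH(T_{ev}(\lambda))$. In particular, $\dim T(\lambda)\leq4^{mn}\dim T_{ev}(\lambda)$.
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{even}. Assume (1). The top component of $T(\lambda)$ is tilting of highest weight $\lambda$, so it has $T_{ev}(\lambda)$ as a summand. By Proposition \ref{growth}, $T_{ev}(\lambda)$ satisfies Proposition \ref{even}(2). This proves (2).

Assume (2). By Lemma \ref{tensor}, the supermodule $\cV(K)\otimes\cH(T_{ev}(\lambda))$ has a filtration with factors $\cV(T_{ev}(\lambda)\otimes\Lambda^jX)$, and another with factors $\cH(T_{ev}(\lambda)\otimes\Lambda^jX)$. So it is a finite-dimensional tilting supermodule of highest weight $\lambda$, and $T(\lambda)$ is a summand of it.
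\end{proof}

\section{Estimates for the slope}

In this section the group is $GL_m$. For a dominant weight $\mu$ put $x_i=x_i(\mu)=\mu_i-i$. A \emph{cluster} is a set of indices $\{i,i+1,\ldots,j\}$ with $x_i-x_j<p$. Let $a(\mu)$ be the largest size of a cluster, and let $k(\mu)$ be the largest number of pairwise disjoint clusters of size $a(\mu)$. Then $a(\mu)\leq p$ and $a(\mu)k(\mu)\leq m$.

We also use the good filtration dimension $\overline w(Z)=w(Z^{<t>})$, and put $\overline w_N(Z)=\overline w(N\otimes Z)$. Here $\overline w(Z[-1])=\overline w(Z)+1$, and the dual of Lemma \ref{basic} holds. On simple modules, such as $(\Lambda^jE)^{[r]}$, we have $\overline w_N=w_N$.

Call $J\subseteq\{1,\ldots,m\}$ \emph{admissible} for $\mu$ if adding $p$ to the entries $x_i$ with $i\in J$ produces a sequence with distinct entries. In that case let $\mu_J$ be the dominant weight such that $x(\mu_J)$ is a rearrangement of this sequence, and put
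\[
h_J=\#\{(i,i')\mid i\notin J,\ i'\in J,\ 0<x_i-x_{i'}<p\}.
\]

\begin{lemma}\label{bott}
The module $\nabla(\mu)\otimes(\Lambda^jE)^{[1]}$ is built from the objects $\nabla(\mu_J)[-h_J]$, one for each admissible $J$ of size $j$.
\end{lemma}
\begin{proof}
By Kempf's theorem and the tensor identity, it is built from the derived inductions, from the Borel subgroup, of the weights $\mu+p\sum_{i\in J}\epsilon_i$ with $|J|=j$. The inversions of the corresponding sequence are the pairs counted by $h_J$, and the two entries of an inversion differ by less than $p$. By II.5.4 of \cite{jan}, interchanging such a pair of adjacent entries shifts the cohomology by one, and two equal adjacent entries force all cohomology to vanish. Sort the sequence and apply Kempf's theorem again.
\end{proof}

Let $a\leq p$, and let $c_1,\ldots,c_a$ be positive integers with sum $m$. A weight $\mu$ has \emph{type} $(c_1,\ldots,c_a)$ if, for each $r$, exactly $c_r$ of its entries $x_i$ are congruent to $r$ modulo $p$. By the linkage principle, all good filtration factors of $T_{ev}(\mu)$ then have the same type.

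\begin{lemma}\label{block}
If $\mu$ has type $(c_1,\ldots,c_a)$ and $c_1\leq k$, then
\[
\omega(\mu)\leq\frac{a-1}p+\frac{k-1}{p\max(k,p)}.
\]
\end{lemma}
\begin{proof}
Put $N=T_{ev}(\mu)$. Consider a weight of the given type and an admissible set $J$ of size $j$. For $i'\in J$, the interval $[x_{i'},x_{i'}+p)$ contains at most $a$ entries, so $i'$ contributes at most $a-1$ pairs to $h_J$. If it contributes $a-1$ pairs, then this interval contains an entry congruent to $1$, and contains no other entry indexed by $J$. Intervals of this kind are pairwise disjoint, so there are at most $k$ of them. Lemma \ref{bott} now gives
\begin{equation}\label{first}
w_N((\Lambda^jE)^{[1]})\leq j(a-1)-\max(0,j-k).
\end{equation}
Adding $j-1$ to the right side gives $j(a-1)+\min(j,k)-1$, which is at most $j(a-1/k)$. By Lemma \ref{upper}, $\omega(N)\leq(a-1)/p+(k-1)/(pk)$.

For a partition $\nu$, let $b(\nu)$ be the number of its boxes below row $k$. The module $T_{ev}(\nu)$ is a summand of the product of exterior powers indexed by its columns. So \eqref{first} yields $\overline w_N(T_{ev}(\nu)^{[1]})\leq(a-1)|\nu|-b(\nu)$. The module $\nabla(\nu)$ has a finite left resolution by sums of modules $T_{ev}(\nu')$ with $\nu'\leq\nu$, and these satisfy $b(\nu')\geq b(\nu)$. Hence
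\begin{equation}\label{nabla}
\overline w_N(\nabla(\nu)^{[1]})\leq(a-1)|\nu|-b(\nu).
\end{equation}

Let $J$ be an admissible set of size $j\geq1$ for the zero weight, and put $\nu=0_J$. Add $p$ to the entries indexed by $J$ one at a time, starting with the largest. A step that passes $h$ entries adds a rim hook occupying $h+1$ rows, and the sum of these numbers $h$ is $h_J$. The first hook has at least $h+1-k$ boxes below row $k$. Each later hook avoids the first row, so it has at least $h+2-k$ such boxes. Thus $h_J-b(\nu)\leq j(k-2)+1$.

Apply the Frobenius twist to Lemma \ref{bott} for the zero weight, and use \eqref{nabla} with $|\nu|=pj$. We obtain
\[
w_N((\Lambda^jE)^{[2]})+j-1\leq j\big(p(a-1)+k-1\big).
\]
By Lemma \ref{upper}, $\omega(N)\leq(a-1)/p+(k-1)/p^2$.
\end{proof}

\begin{lemma}\label{chains}
Let $a=a(\mu)$. The entries of $x(\mu)$ can be divided into $a$ nonempty sets $C_1,\ldots,C_a$ such that $|C_1|\leq k(\mu)$ and any two entries of the same set differ by at least $p$.
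\end{lemma}
\begin{proof}
We have $x_i-x_{i+a}\geq p$ whenever $i+a\leq m$. Choose the first cluster of size $a$, then the first cluster of size $a$ that begins after it ends, and so on. Let $C_1$ consist of the last entries of the chosen clusters. Then $|C_1|\leq k(\mu)$, and the indices of these entries differ by at least $a$. Every cluster of size $a$ contains one of these indices.

If $a=1$, no entries remain. Otherwise the remaining entries $x'_1>x'_2>\cdots$ satisfy $x'_i-x'_{i+a-1}\geq p$, since $a$ of them within a distance less than $p$ would form a cluster missing $C_1$. Divide them according to $i$ modulo $a-1$. Each of the $a$ sets is nonempty, because there is a cluster of size $a$.
\end{proof}

\begin{lemma}\label{reduction}
In the notation of Lemma \ref{chains}, put $c_r=|C_r|$. Then $T_{ev}(\mu)$ is a summand of $T_{ev}(\nu)\otimes Q$ for some $\nu$ of type $(c_1,\ldots,c_a)$ and some tilting module $Q$.
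\end{lemma}
\begin{proof}
Let $\cS$ be the $\mathbb Q$-span of the characters of all summands of such modules $T_{ev}(\nu)\otimes Q$. It is an ideal of the character ring, and it is spanned by characters of indecomposable tilting modules. It contains the Weyl characters $\chi(\nu)$ of the given type. It suffices to find an element of $\cS$ whose expansion in tilting characters involves $T_{ev}(\mu)$.

Put $L=\mathbb Q[z^{\pm1}]$. By Weyl's formula we may identify the character ring with $\Lambda^mL$, so that $\chi(\nu)=z^{x_1(\nu)}\wedge\dots\wedge z^{x_m(\nu)}$. We use the usual action of the loop algebra on this space. Namely, for an endomorphism $\phi$ of $L$ let $\phi_i$ denote its action on the $i$-th tensor factor, and put $D(\phi)=\sum_i\phi_i$. We claim that $D(\phi)\cS\subseteq\cS$ for every $\mathbb Q[z^{\pm p}]$-linear $\phi$.

Such maps are spanned by the maps $\phi_{c,s}$, where $c\in\mathbb Z/p$ and $s\in\mathbb Z$, that send $z^y$ to $z^{y+s}$ if $y\equiv c$ and to $0$ otherwise. The operator $\sum_cD(\phi_{c,s})$ is multiplication by a power sum, so it preserves $\cS$. By linkage, $\cS$ is graded by the multiset of residues of the exponents. If $p\nmid s$, the operators $D(\phi_{c,s})$ change this multiset in different ways, so each of them preserves $\cS$. If $p\mid s$, then
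\[
[\phi_{c+1,s-1},\phi_{c,1}]=\phi_{c,s}-\phi_{c+1,s}.
\]
These differences and $\sum_c\phi_{c,s}$ span the same space as the maps $\phi_{c,s}$. This proves the claim.

By Newton's identities, $\Lambda^m(\phi)=\phi_1\cdots\phi_m$ is a polynomial in the operators $D(\phi^s)$, so it also preserves $\cS$. Let $f_1,\ldots,f_a\in L$ be arbitrary, and choose $\phi$ with $\phi(z^r)=f_r$ for $1\leq r\leq a$. Applying $\Lambda^m(\phi)$ to a Weyl character of type $(c_1,\ldots,c_a)$, we get
\[
\bigwedge_{r=1}^a\big(f_rz^{p(c_r-1)}\wedge\dots\wedge f_rz^p\wedge f_r\big)\in\cS .
\]
The products $f(z_1)\cdots f(z_c)$ span the symmetric Laurent polynomials in $c$ variables. Hence $\cS$ contains every product $u=u_1\wedge\dots\wedge u_a$ in which $u_r$ is $z^{p(c_r-1)}\wedge\dots\wedge z^p\wedge1$ multiplied by a symmetric Laurent polynomial.

Write $C_r=\{y_1>\dots>y_{c_r}\}$. The integers $y_j-p(c_r-j)$ weakly decrease, and for $u_r$ we take the monomial symmetric polynomial with these exponents. By the rearrangement inequality, $u_r$ is $z^{y_1}\wedge\dots\wedge z^{y_{c_r}}$ plus terms with a smaller sum of squares of exponents. So $u$ is $\pm\chi(\mu)$ plus a combination of characters $\chi(\nu)$ with $\|x(\nu)\|<\|x(\mu)\|$. On dominant weights, $\nu'<\nu$ implies $\|x(\nu')\|<\|x(\nu)\|$. Therefore the character of $T_{ev}(\mu)$ occurs in $u$ with coefficient $\pm1$.
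\end{proof}

\begin{theorem}\label{bounds}
For every dominant weight $\mu$, with $a=a(\mu)$ and $k=k(\mu)$, we have
\[
\frac{a-1}p\leq\omega(\mu)\leq\frac{a-1}p+\frac{k-1}{p\max(k,p)}<\frac ap .
\]
\end{theorem}
\begin{proof}
The upper bound follows from Lemmas \ref{reduction}, \ref{block} and \ref{basic}(3).

For the lower bound, restrict to the subgroup $GL_a$ belonging to a cluster of size $a$, and let $E_a$ be its natural module. Restriction preserves tilting modules, so it does not increase $\overline w$. Let $\mu'$ be the corresponding segment of $\mu$. The restriction of $T_{ev}(\mu)\otimes E^{[1]}$ has a summand $T_{ev}(\mu')\otimes E_a^{[1]}$, and $T_{ev}(\mu')=\nabla(\mu')$ because $\mu'$ lies in the fundamental alcove.

By Lemma \ref{bott}, this summand is built from the objects $\nabla(\mu'_{\{i\}})[1-i]$ for $1\leq i\leq a$. Their highest weights are distinct, so
\[
\Ext^{a-1}\big(\Delta(\mu'_{\{a\}}),\nabla(\mu')\otimes E_a^{[1]}\big)\neq0 .
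\]
Hence $w_{T_{ev}(\mu)}(E^{[1]})\geq a-1$. Since $E^{[1]}$ has degree $p$, the bound follows.
\end{proof}

\section{Consequences and an example}

For a dominant weight $\lambda=(\lambda_+|\lambda_-)$ of $G$ put $a_\pm=a(\lambda_\pm)$ and $k_\pm=k(\lambda_\pm)$.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item If $a_++a_-\leq p$, then $T(\lambda)$ is finite-dimensional.
\item If $a_++a_-\geq p+2$, then $T(\lambda)$ is infinite-dimensional.
\item If $a_++a_-=p+1$, and either $\min(k_+,k_-)=1$ or $k_++k_-\leq p+1$, then $T(\lambda)$ is finite-dimensional.
\end{enumerate}
In particular, if $m+n<3p$, then $T(\lambda)$ is finite-dimensional if and only if $a_++a_-\leq p+1$.
\end{theorem}
\begin{proof}
Statements (1)--(3) follow by inserting the bounds of Theorem \ref{bounds} into Theorem \ref{main}(3). In the remaining case, $a_++a_-=p+1$, $k_\pm\geq2$ and $k_++k_-\geq p+2$. Since $(a_\pm-1)(k_\pm-2)\geq0$, we then have
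\[
m+n\geq a_+k_++a_-k_-\geq2(a_++a_-)+k_++k_--4\geq3p .\qedhere
\]
\end{proof}

\begin{corollary}\label{all}
The following conditions are equivalent.
\begin{enumerate}
\item Every $T(\lambda)$ is finite-dimensional.
\item $T(0)$ is finite-dimensional.
\item $H^0(\lambda)\otimes H^0(\mu)$ has a good filtration for all dominant $\lambda$ and $\mu$.
\item $\min(m,n)=1$ or $p\geq m+n-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, each of (1) and (2) says that $\Lambda(X)$ is tilting. If it is, then (3) holds, because $H^0(\lambda)\otimes H^0(\mu)$ is filtered by the supermodules $\cH(\nabla(\lambda)\otimes\nabla(\mu)\otimes\Lambda^jX)$. Conversely, the $U^{opp}$-invariants of $H^0(0)\otimes H^0(0)$ form the module $\Lambda(X)$. So (3) implies that this self-dual module has a good filtration, and hence is tilting.

For $\lambda=0$ we have $a_+=\min(m,p)$ and $a_-=\min(n,p)$. If (4) fails, then $a_++a_-\geq p+2$. If (4) holds, then $a_++a_-\leq p+1$ and $\min(k_+,k_-)=1$. By Theorem \ref{explicit}, (2) and (4) are equivalent.
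\end{proof}

For instance, in characteristic $3$ all indecomposable tilting $GL(2|2)$-supermodules are finite-dimensional, while the $GL(3|2)$-supermodule $T(0)$ is not. Our last result shows that the bound $3p$ in Theorem \ref{explicit} cannot be raised. Put $\tau_r=(p-1)(r-1,\ldots,1,0)$, so that $T_{ev}(\tau_r)$ is the Steinberg module of $GL_r$.

\begin{proposition}
Let $G=GL(2p|p)$ and $\lambda=(0|\tau_p)$. Then $a_++a_-=p+1$ and $T(\lambda)$ is infinite-dimensional.
\end{proposition}
\begin{proof}
We have $a_+=p$ and $a_-=1$. Let $E_r$ be the natural $GL_r$-module. By II.3.19 and II.10.5 of \cite{jan}, the functor $Z\mapsto T_{ev}(\tau_r)\otimes Z^{[1]}$ preserves Ext groups and takes induced modules to induced modules. Together with the proof of Theorem \ref{bounds}, this gives
\[
w\big(T_{ev}(\tau_r)\otimes E_r^{[2]}\big)\geq w(E_r^{[1]})\geq r-1\qquad(r\leq p).
\]
In particular, $\omega(\tau_p)\geq(p-1)/p^2$.

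By Corollary 4.5 of \cite{parker}, a simple module with $p$-regular highest weight $\mu$ has good filtration dimension $\sum_{i<j}\lfloor(x_i(\mu)-x_j(\mu))/p\rfloor$. Thus $w(E_p^{[2]})=p(p-1)$.

Now map $GL_p\times GL_2$ to $GL_{2p}$ by writing $E_{2p}=E_p\otimes E_2$, and put $N=K\boxtimes T_{ev}(\tau_2)$. Theorem \ref{explicit}(3) applies to the weight $(0|\tau_2)$ of $GL(p|2)$. By Theorem \ref{main}, after twisting $GL_p$ by $\sigma$, the module $N\otimes\Lambda(E_{2p})$ is tilting. Lemma \ref{basic}(2) shows that $w_N$ is at most $0$ on the restriction of every tilting $GL_{2p}$-module. So $w_N$ of the restriction of any $GL_{2p}$-module $Z$ is at most $w(Z)$. Therefore
\[
w(E_{2p}^{[2]})\geq w(E_p^{[2]})+w\big(T_{ev}(\tau_2)\otimes E_2^{[2]}\big)\geq p(p-1)+1 .
\]
We conclude that
\[
\omega(\lambda_+)+\omega(\lambda_-)\geq\frac{p(p-1)+1}{p^2}+\frac{p-1}{p^2}=1,
\]
and Theorem \ref{main} applies.
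\end{proof}

\end{document}
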